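\documentclass[10pt,aps,prl,amssymb,amsmath]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\openone}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{The L\"uders Postulate and the Optimal Distinguishability of Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal rate at which two observables can be distinguished through their effect on the state is determined in every finite dimension. After $m$ L\"uders measurements the smallest error probability is $\Delta^{-m}$ up to a polynomial factor, where $\Delta$ is the largest number of eigenspaces of one observable that overlap a single eigenspace of the other. For spin-$\frac12$ particles the error is found exactly. The rate is also obtained for all pairs of idempotent channels with a common full-rank invariant state. For similar observables feedback is shown to improve the rate by an unbounded factor.
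\end{abstract}

\maketitle

\section{Introduction}

In this paper the best possible error rate for distinguishing two observables that obey the L\"uders postulate~\cite{luders} is determined. The starting point is an example of Meister~\cite{meister}. The spin-$\frac12$ observables $\hat I=\mathrm{diag}(1,1)$ and $\hat J=\mathrm{diag}(1,1+\delta)$ disturb a superposition differently, and $m$ uses of the apparatus separate them with error probability $2^{-m-1}$, however small $\delta\neq0$ is.

In that example the eigenspaces of one observable refine those of the other. This nested case is now understood. A test for it was given in~\cite{hegerfeldt}, and Singh and Bergh~\cite{singh} found all error exponents for nested pairs of idempotent channels with a common full-rank invariant state. They also showed that feedback does not improve these exponents. For pairs that are not nested they proved that the asymmetric (Stein) exponent is infinite, but did not determine the exponent of the average error. For general channels there are a criterion for perfect discrimination~\cite{duan}, upper bounds on this exponent~\cite{yu}, and a classification of the possible types of decay~\cite{vence}. These do not give the value of the exponent in general. Measurements whose outcomes are read have been studied in~\cite{ji,puchala,eid}.

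Here the nesting assumption is removed. For any two observables the exponent is $\log\Delta$, where $\Delta$ is the maximum degree of the graph that records which eigenspaces overlap. The sizes of the overlaps play no role. The insensitivity to $\delta$ found in~\cite{meister} therefore holds for every deformation that changes the eigenspaces, even one that leaves the degeneracies unchanged.

Section~\ref{sec:post} fixes the setting. Section~\ref{sec:spin} solves the spin-$\frac12$ case exactly, and Section~\ref{sec:main} contains the main result. Section~\ref{sec:idem} extends it to all idempotent channels with a common full-rank invariant state. The last two Sections treat the role of feedback and of the pointer, and list open questions.

\section{The L\"uders Postulate}
\label{sec:post}

All Hilbert spaces are finite-dimensional and logarithms are natural. Let the observables $A$ and $B$ have spectral projections $P_i$ and $Q_j$. According to the L\"uders postulate, outcome $i$ of $A$ turns $\rho$ into $P_i\rho P_i$, up to normalization. As in~\cite{meister}, only the change of the state is observed. A readable pointer is added in Section~\ref{sec:impl}. The apparatus is thus one of the channels
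\begin{equation}
\cE(\rho)=\sum_i P_i\rho P_i,\qquad \cF(\rho)=\sum_j Q_j\rho Q_j .
\end{equation}
A star denotes the adjoint of a channel, and identities on auxiliary systems are suppressed.

A \emph{strategy} prepares a state of the system and an arbitrary memory. It uses the apparatus $m$ times, with arbitrary channels on system and memory in between, and ends with a test $0\le T\le\id$ whose acceptance means the answer $A$. It is \emph{parallel} if all $m$ probes are prepared at the outset, possibly entangled. Let $\alpha$ be the error probability when the apparatus measures $A$, and $\beta$ the error probability when it measures $B$. We write
\begin{equation}
p_m=\inf\tfrac12(\alpha+\beta),\qquad \xi=\lim_{m\to\infty}-\tfrac1m\log p_m ,
\end{equation}
with the infimum over all strategies. The existence of the limit is part of the result.

The \emph{overlap graph} is the bipartite graph in which $i\sim j$ if and only if $P_iQ_j\ne0$. Its maximum degrees are
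\begin{equation}
\Delta_A=\max_i\#\{j: i\sim j\},\qquad \Delta_B=\max_j\#\{i: i\sim j\},\qquad \Delta=\max(\Delta_A,\Delta_B).
\end{equation}
Clearly $\sum_{i\sim j}P_iQ_j=\id$. On each connected component the $P_i$ and the $Q_j$ sum to the same projection, since both sums equal the sum of $P_iQ_j$ over the edges of the component. In particular $\Delta\ge2$ unless $\cE=\cF$.

Two known tools are needed. First, if $\langle u|v\rangle=\langle u'|v'\rangle$ for unit vectors, then an isometry on their span maps $(u,v)$ to $(u',v')$. A pair of candidate pure states can thus be exchanged for any other pair with the same overlap.

The second tool is taken from the proof of Lemma~1 in~\cite{duan}. Let $\rho_A,\rho_B$ have supports $S_A,S_B$, and let $[S]$ denote the projection onto a subspace $S$. The singular value decomposition of $[S_A][S_B]$ gives orthonormal bases $u_k$ of $S_A$ and $v_k$ of $S_B$ with $\langle u_k|v_l\rangle=\gamma_k\delta_{kl}$ and $0\le\gamma_k\le1$. If the dimensions differ, the surplus vectors have no partner and we set $\gamma_k=0$. The spaces $\mathrm{span}\{u_k,v_k\}$ are mutually orthogonal. We call the measurement of their projections the \emph{principal measurement}. Outcome $k$ turns $\rho_A$ into the pure state $u_k$ and $\rho_B$ into the pure state $v_k$. If one of the two vectors is missing, the outcome identifies the state. The vectors with $\gamma_k=1$ span $S_A\cap S_B$. Since $[S_B][S_A][S_B]=\sum_k\gamma_k^2|v_k\rangle\langle v_k|$,
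\begin{equation}
\sum_k \mathrm{Prob}(k|\rho_B)\,\gamma_k^2=\Tr\big([S_A]\rho_B\big).
\label{eq:mean}
\end{equation}

\section{Distinguishability of Similar Spin-$\frac12$ Observables}
\label{sec:spin}

We begin with two observables that have the same spectrum and differ only in direction,
\begin{equation}
A=\sigma_z,\qquad B=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x,\qquad 0<\theta\le\pi/2 .
\label{eq:spins}
\end{equation}
Here $\cE(\rho)=\frac12(\rho+A\rho A)$ and $\cF(\rho)=\frac12(\rho+B\rho B)$. Each use therefore does nothing with probability $\frac12$ and otherwise applies the unitary $A$ or $B$. We call the second event a kick. Note that $AB=\e^{i\theta\sigma_y}$.

For a lower bound, tell the experimenter in advance which uses are kicks. This cannot increase the optimal error, and the pattern has the same distribution for both observables. What remains is the discrimination of two unitaries~\cite{acin,duan07}. Purify the strategy and follow the angle $\arccos|\langle u|v\rangle|$ between the two candidate states. This angle is a metric and is preserved by common isometries. Since $|\langle u|AB|u\rangle|\ge\cos\theta$ for every unit vector $u$, a kick increases it by at most $\theta$. Two equally likely pure states at angle $\varphi$ have minimum error $\frac12(1-\sin\varphi)$~\cite{helstrom}. A pattern with $k<\pi/2\theta$ kicks thus has error at least $\frac12(1-\sin k\theta)$.

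This bound can be reached without the extra information. We use the two-qubit code known from error-corrected metrology~\cite{dur,arrad,kessler}; for error correction in channel discrimination see also~\cite{sieniawski}. Add an ancilla qubit and put
\begin{equation}
\ket{0_L}=\ket{\sigma_y=1}\ket0,\qquad \ket{1_L}=\ket{\sigma_y=-1}\ket1,\qquad \ket{\pm}=(\ket{0_L}\pm\ket{1_L})/\sqrt2 .
\end{equation}
The code space is the $+1$ eigenspace of $\sigma_y\otimes\sigma_z$, which anticommutes with both $A$ and $B$. Measuring $\sigma_y\otimes\sigma_z$ after a use therefore reveals whether a kick occurred. After each kick we apply $\sigma_z$ to the spin. The net operation is $\id$ for $A$ and $\e^{i\theta\sigma_y}$ for $B$. Starting from $\ket+$, the candidate states after $k$ kicks are $\ket+$ and $\cos k\theta\,\ket++i\sin k\theta\,\ket-$.

It remains to avoid overshooting the angle $\pi/2$. Let $n=\lceil\pi/2\theta\rceil$ and $\varphi=(n-1)\theta$. After $n-1$ kicks, add another qubit and exchange the pair for
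\begin{equation}
u=\ket+\ket0,\qquad v=\cos\varphi\,\ket+\ket0+i\cot\theta\cos\varphi\,\ket-\ket0+s\,\ket+\ket1 ,
\end{equation}
where $s^2=\sin^2\varphi-\cot^2\theta\cos^2\varphi$. This is nonnegative because $\cos(\varphi+\theta)\le0$. The overlap is still $\cos\varphi$, and $\langle u|\e^{i\theta\sigma_y}|v\rangle=0$. The next kick therefore identifies the observable. If the run ends with $k<n$ kicks, the optimal measurement has error $\frac12(1-\sin k\theta)$. Averaging over the binomial distribution of $k$ gives the following.

\medskip\noindent\textbf{Result 1.} \emph{For the observables (\ref{eq:spins}) and every $m$,}
\begin{equation}
p_m=2^{-m-1}\sum_{0\le k<\pi/2\theta}\binom mk\,(1-\sin k\theta).
\label{eq:exact}
\end{equation}
\emph{In particular $\xi=\log2$ for every $0<\theta\le\pi/2$.}
\medskip

At $\theta=\pi/2$ this is the value $2^{-m-1}$ of~\cite{meister}. A smaller angle costs only a factor of order $m^{n-1}$.

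\section{Distinguishability of Arbitrary Observables}
\label{sec:main}

We now let $A$ and $B$ be arbitrary. A bound on all strategies is derived first, and a strategy that attains it up to a polynomial factor is then constructed.

\subsection*{A bound on all strategies}

For an operator $X$ on system and memory define $\Phi(X)=\sum_{i\sim j}P_iXQ_j$. We claim that for all $X$ and $Y$
\begin{equation}
\Phi(\id)=\id,\qquad \Phi(X)\Phi(X)^\dagger\le\Delta_B\,\cE^*(XX^\dagger),\qquad \Phi(Y)^\dagger\Phi(Y)\le\Delta_A\,\cF^*(Y^\dagger Y).
\label{eq:key}
\end{equation}
The first relation was noted above. For the second, use the orthogonality of the $Q_j$ and the inequality $(\sum_{k=1}^nZ_k)(\sum_{k=1}^nZ_k)^\dagger\le n\sum_kZ_kZ_k^\dagger$ to obtain
\begin{equation}
\Phi(X)\Phi(X)^\dagger=\sum_j\Big(\sum_{i:\,i\sim j}P_iXQ_j\Big)\Big(\sum_{i:\,i\sim j}P_iXQ_j\Big)^\dagger
\le\Delta_B\sum_{i,j}P_iXQ_jX^\dagger P_i=\Delta_B\,\cE^*(XX^\dagger).
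\end{equation}
The third follows by taking adjoints and exchanging $A$ and $B$.

Now go through a strategy backwards in time. Let $U$ be the operator $\id-T$ evolved in the Heisenberg picture with the apparatus $\cE$, and let $V$ be $T$ evolved with the apparatus $\cF$. Define two further operators, starting from $X=\id-T$ and $Y=T$. At a use of the apparatus apply $\Phi$ to both, and at an intermediate channel $\Lambda$ apply $\Lambda^*$ to both. After $t$ uses have been passed,
\begin{equation}
X+Y=\id,\qquad XX^\dagger\le\Delta_B^t\,U,\qquad Y^\dagger Y\le\Delta_A^t\,V .
\end{equation}
This holds initially because $0\le T\le\id$. It is preserved at a use by (\ref{eq:key}). It is preserved at $\Lambda$ because $\Lambda^*$ is unital and completely positive, and so satisfies the Schwarz inequality $\Lambda^*(X)\Lambda^*(X)^\dagger\le\Lambda^*(XX^\dagger)$~\cite{choi}.

For the initial state $\rho$ we have $\Tr\rho U=\alpha$ and $\Tr\rho V=\beta$. Since $|\Tr\rho X|^2\le\Tr\rho XX^\dagger$ and $|\Tr\rho Y|^2\le\Tr\rho Y^\dagger Y$, the identity $\Tr\rho X+\Tr\rho Y=1$ gives
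\begin{equation}
\sqrt{\Delta_B^m\,\alpha}+\sqrt{\Delta_A^m\,\beta}\ \ge\ 1 .
\label{eq:converse}
\end{equation}
Expanding the identity in products of Kraus operators is an idea of~\cite{duan,yu}, and it is also used in~\cite{vence}. There the coefficients enter through a single matrix norm. The two separate quadratic estimates in (\ref{eq:key}) are what make the present bound sharp.

\subsection*{An optimal strategy}

The strategy maintains the following property. Given the record of its measurements, the memory is in a known pure state $u$ if the apparatus measures $A$, and in a known pure state $v$ if it measures $B$. Write $c=\langle u|v\rangle\ge0$. If a record identifies the apparatus we stop, answer accordingly and put $c=0$. Otherwise we finally measure the projection onto $u$ and answer $A$ if it is found. Then $\alpha=0$, and $\beta$ is the mean of the final value of $c^2$ under $B$.

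Two ingredients are required.
\begin{itemize}
\item[(i)] There is a probe $\psi$, entangled with an ancilla, for which the intersection of the two output supports has probability at most $1/\Delta_A$ under $B$.
\item[(ii)] There is $c_0>0$ with the following property. For each $0<c\le c_0$ there is an input pair $(u,v)$ with overlap $c$ such that one use, followed by the principal measurement, leaves an overlap $c'\le c$, and the mean of $c'^2$ under $B$ is $c^2/\Delta_A$.
\end{itemize}

Suppose that these are available. In the first stage each use acts on a fresh copy of $\psi$ and is followed by the principal measurement. All outputs are kept, so their overlaps multiply. Call an outcome a success if $\gamma_k<1$. Let $\gamma<1$ bound the $\gamma_k$ of all successes, and choose $r\ge1$ with $\gamma^r\le c_0$. The first stage ends at the $r$th success. In the second stage each remaining use is spent on (ii), after exchanging the current pair for the required one. Lowering the overlap first and exploiting it afterwards follows the protocol for perfect discrimination in~\cite{duan}.

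By (i), the first stage ends at use $t$ with probability at most $\binom{t-1}{r-1}\Delta_A^{r-t}$ under $B$. By (ii), the mean of the final $c^2$ is then at most $\Delta_A^{t-m}$. The probability that the first stage does not end is at most $\sum_{k<r}\binom mk\Delta_A^{k-m}$. Since $\sum_{t\le m}\binom{t-1}{r-1}=\binom mr$,
\begin{equation}
\alpha=0,\qquad \beta\le\sum_{k=0}^r\binom mk\Delta_A^{k-m}\le(1+m\Delta_A)^r\,\Delta_A^{-m}.
\label{eq:achieve}
\end{equation}

We now supply the ingredients. Number the projections so that $P_1$ has degree $\Delta_A$. Restrict the system to the subspace belonging to the connected component of $P_1$, and let $L\ge\Delta_A$ be the number of $Q_j$ in this component.

For (i), let $\psi$ purify $\sum_jQ_j/(L\,\Tr Q_j)$. The output supports are spanned by the vectors $P_i\psi$ and by the vectors $Q_j\psi$. The reduced state of $\psi$ has full rank, so $\sum_ix_iP_i\psi=\sum_jy_jQ_j\psi$ implies $\sum_ix_iP_i=\sum_jy_jQ_j$. Multiplying by $P_i$ on the left and $Q_j$ on the right gives $x_i=y_j$ on every edge. By connectedness all coefficients are equal. The intersection is therefore the line through $\psi$, and its probability under $B$ is $\sum_j\langle\psi|Q_j|\psi\rangle^2=1/L\le1/\Delta_A$.

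For (ii), choose a unit vector $\phi$ in the range of $P_1$ with $w_j=\|Q_j\phi\|^2>0$ for all $j\sim1$. This is possible because each condition excludes only a proper subspace. Put $c_0^2=\Delta_A\min_{j\sim1}w_j$ and $s_j=c/\sqrt{\Delta_Aw_j}\le1$. With one ancilla qubit define
\begin{equation}
u=\phi\otimes\ket0,\qquad g_j=\frac{Q_j\phi}{\sqrt{w_j}}\otimes\Big(s_j\ket0+\sqrt{1-s_j^2}\,\ket1\Big),\qquad v=\frac1{\sqrt{\Delta_A}}\sum_{j\sim1}g_j .
\end{equation}
The $g_j$ are orthonormal and $\langle u|g_j\rangle=c/\sqrt{\Delta_A}$ for every $j\sim 1$. Hence $\langle u|v\rangle=c$. A measurement of $A$ leaves $u$ unchanged. A measurement of $B$ turns $v$ into the maximally mixed state on the span of the $g_j$. Inside this span, every vector orthogonal to $v$ is also orthogonal to $u$. Under $B$ the principal measurement therefore identifies the apparatus with probability $1-1/\Delta_A$, and otherwise restores the pair $(u,v)$. This proves (ii).

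The roles of $A$ and $B$ can be exchanged in (\ref{eq:achieve}). Also, (\ref{eq:converse}) and the Cauchy--Schwarz inequality give $(\Delta_A^m+\Delta_B^m)(\alpha+\beta)\ge1$. We have proved the main result.

\medskip\noindent\textbf{Result 2.} \emph{For any two observables, every strategy obeys (\ref{eq:converse}), and some strategy achieves (\ref{eq:achieve}). Consequently, for some $r$ independent of $m$,}
\begin{equation}
\frac1{2(\Delta_A^m+\Delta_B^m)}\le p_m\le\tfrac12(1+m\Delta)^r\Delta^{-m},\qquad \xi=\log\Delta .
\label{eq:main}
\end{equation}
\emph{More generally, $\alpha\le\e^{-\kappa_Am+o(m)}$ and $\beta\le\e^{-\kappa_Bm+o(m)}$ can be achieved together if and only if $\kappa_A\le\log\Delta_B$ or $\kappa_B\le\log\Delta_A$.}
\medskip

For the pair $\hat I,\hat J$ one has $\Delta_A=2$ and $\Delta_B=1$, so the test of~\cite{meister} is optimal among those with $\alpha=0$. Result~1 shows that the polynomial factor in (\ref{eq:main}) cannot be removed in general.

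For two nonparallel components of a spin $s$, the highest weight state of one overlaps all eigenstates of the other. Hence $\xi=\log(2s+1)$ at every angle. The exponent is not always given by the number of eigenvalues. Two nondegenerate observables whose eigenbases are related by the orthogonal matrix
\begin{equation}
\frac1{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
\end{equation}
have a connected overlap graph and $\xi=\log3$. Any small rotation that removes one of the zeros raises this to $\log4$.

\section{Distinguishability of Repeatable Devices}
\label{sec:idem}

An apparatus may disturb the state more than the L\"uders postulate prescribes, for instance by resetting a degenerate degree of freedom, and still be repeatable. Let $\cE$ and $\cF$ now be any channels with $\cE\circ\cE=\cE$ and $\cF\circ\cF=\cF$ that share a full-rank invariant state $\tau$. This is the main setting of~\cite{singh}, without the nesting assumption. We keep the labels $A$ and $B$ for the two hypotheses. The derivation of Result~2 used only (\ref{eq:key}), (i) and (ii), so it suffices to establish these with suitable constants.

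We use the standard structure theorem~\cite{lindblad,wolf}. For an idempotent channel with a full-rank invariant state, the Hilbert space decomposes as $\bigoplus_i\mathbb C^{d_i}\otimes\mathbb C^{n_i}$ with
\begin{equation}
\cE(\rho)=\bigoplus_i\lambda_i\otimes\Tr_{\mathbb C^{d_i}}(P_i\rho P_i),
\end{equation}
where $P_i$ projects onto the $i$th summand and the $\lambda_i$ are full-rank states. Put $\cA=\bigoplus_iM_{d_i}\otimes\id$ and $\lambda=\bigoplus_i\lambda_i\otimes\id\in\cA$. Let $\tr(\bigoplus_ia_i\otimes\id)=\sum_i\Tr a_i$ be the trace on $\cA$ that ignores multiplicities. The products of $\lambda^{1/2}$ with the matrix units of $\cA$ are Kraus operators $E_k$ of $\cE$. They form a basis of $\cA$ and satisfy $\tr(E_k^\dagger\lambda^{-1}E_l)=\delta_{kl}$. Define $\cB$, $\mu$ and $F_l$ in the same way for $\cF$.

Write operators as vectors, so that $(a\otimes b^T)\kket X=\kket{aXb}$. Consider the algebra $\cN=\cA\otimes\cB^T$ with the partial traces $\tr_1(a\otimes b^T)=(\tr a)\,b^T$ and $\tr_2(a\otimes b^T)=(\tr b)\,a$. The elements of $\cN$ that annihilate $\kket\id$ form a left ideal. Hence there is a unique projection $\Pi\in\cN$ such that, for $N\in\cN$,
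\begin{equation}
N\kket\id=0\iff N\Pi=0 .
\label{eq:Pi}
\end{equation}
In particular $\Pi\kket\id=\kket\id$. Taking inverses on the range of $\Pi$, define
\begin{equation}
G_A=\big[\Pi(\id\otimes\mu^T)\Pi\big]^{-1},\quad G_B=\big[\Pi(\lambda\otimes\id)\Pi\big]^{-1},\qquad
\Delta_A=\|\tr_2G_A\|,\quad\Delta_B=\|\tr_1G_B\| .
\label{eq:Delta}
\end{equation}
For L\"uders measurements $\lambda=\mu=\id$ and $\Pi=\sum_{i\sim j}P_i\otimes Q_j^T$, so these numbers are the maximum degrees.

\subsection*{The inequalities (\ref{eq:key})}

Since $\tau$ is invariant under $\cE$, it is the product of $\lambda$ and an element of the commutant of $\cA$. For real $t$, conjugation by $\tau^{it}$ thus acts on $\cA$ as conjugation by $\lambda^{it}$. Likewise it acts on $\cB$ as conjugation by $\mu^{it}$. With $\Gamma=\lambda\otimes(\mu^T)^{-1}$ this gives
\begin{equation}
\Gamma^{it}(a\otimes b^T)\Gamma^{-it}\kket\id=\kket{\tau^{it}ab\,\tau^{-it}} .
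\end{equation}
The ideal in (\ref{eq:Pi}) is therefore invariant under conjugation by $\Gamma^{it}$, and $\Gamma$ commutes with $\Pi$. It follows that $G_B=G_A\Gamma^{-1}$, and we may define
\begin{equation}
M=G_A(\id\otimes\mu^T)=G_B(\lambda\otimes\id).
\end{equation}
Expand it in the two Kraus bases, $M=\sum_kE_k^\dagger\otimes b_k^T=\sum_la_l\otimes F_l^T$, and put
\begin{equation}
\Phi(X)=\sum_kE_k^\dagger Xb_k=\sum_la_lXF_l .
\end{equation}
Since $M\Pi=\Pi$, we have $\Phi(\id)=\id$. Furthermore $M(\lambda^{-1}\otimes\id)M^\dagger=G_B$ and $M(\id\otimes(\mu^T)^{-1})M^\dagger=G_A$. Taking partial traces yields
\begin{equation}
\Big(\sum_kb_k^\dagger b_k\Big)^T=\tr_1G_B,\qquad \sum_la_la_l^\dagger=\tr_2G_A=:Z .
\label{eq:Z}
\end{equation}
Now use the inequality $(\sum_kU_kV_k)(\sum_kU_kV_k)^\dagger\le\|\sum_kV_k^\dagger V_k\|\sum_kU_kU_k^\dagger$. The choice $U_k=E_k^\dagger X$, $V_k=b_k$ gives the first inequality in (\ref{eq:key}). The choice $U_l=F_l^\dagger Y^\dagger$, $V_l=a_l^\dagger$ gives the second.

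\subsection*{Ingredient (ii)}

Let $\omega$ be a state on $\cA$ supported in the top eigenspace of $Z$. Then $\Omega=\omega\circ\tr_2$ is a positive functional on $\cN$, and $\Omega((\id\otimes b^T)N)=\Omega(N(\id\otimes b^T))$. Because $G_A=\Pi G_A$, equation (\ref{eq:Pi}) shows that
\begin{equation}
\chi(ab)=\Delta_A^{-1}\,\Omega\big((a\otimes b^T)G_A\big),\qquad a\in\cA,\ b\in\cB,
\end{equation}
is a well-defined linear functional on the span of $\cA\cB$. Its restriction to $\cA$ is $\omega$, so $\chi(\id)=1$. Let $q$ be its restriction to $\cB$.

Put $U=G_A^{1/2}(a\otimes\id)$ and $V=G_A^{1/2}(\id\otimes b^T)$. Then
\begin{equation}
\Omega(U^\dagger V)=\Delta_A\chi(a^\dagger b),\qquad \Omega(U^\dagger U)=\omega(a^\dagger Za)\le\Delta_A\,\omega(a^\dagger a),\qquad \Omega(V^\dagger V)=\Delta_A\,q(b^\dagger b).
\label{eq:UV}
\end{equation}
Thus $q$ is a state, and the Cauchy--Schwarz inequality for $\Omega$ gives
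\begin{equation}
|\chi(a^\dagger b)|^2\le\omega(a^\dagger a)\,q(b^\dagger b).
\label{eq:CS}
\end{equation}

Represent $\omega$ and $q$ by density matrices $\sigma_A\in\cA$ and $\sigma_B\in\cB$, with support projections $\pi_A$ and $\pi_B$. Extend $\chi$ linearly to all operators and define $\Theta$ by $\Tr(\Theta Y)=\chi(\pi_AY\pi_B)$. Then $\Theta=\pi_B\Theta\pi_A$, and (\ref{eq:CS}) implies $\Tr(\Theta a^\dagger b)=\chi(a^\dagger b)$. The block matrix
\begin{equation}
\begin{pmatrix}\sigma_A&c\,\Theta^\dagger\\ c\,\Theta&\sigma_B\end{pmatrix}
\end{equation}
is therefore positive semidefinite for all $c$ up to some $c_0>0$. The two components $u,v$ of a purification of this matrix are unit vectors with
\begin{equation}
\langle u|a|u\rangle=\omega(a),\qquad\langle v|b|v\rangle=q(b),\qquad\langle u|a^\dagger b|v\rangle=c\,\chi(a^\dagger b).
\label{eq:gram}
\end{equation}
Their overlap is $c$, and the output supports are $\cA u$ and $\cB v$. By (\ref{eq:CS}), $|\langle au|bv\rangle|\le c\|au\|\|bv\|$. Hence all $\gamma_k\le c$.

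It remains to compute the mean of $\gamma_k^2$. From $G_A=G_A^\dagger=\sum_ka_k^\dagger\otimes(F_k^\dagger\mu^{-1})^T$ we get $\tr_2((\id\otimes F_l^T)G_A)=a_l^\dagger$. Thus $\langle au|F_lv\rangle=c\,\omega(a^\dagger a_l^\dagger)/\Delta_A$ for all $a\in\cA$, which means $[\cA u]F_lv=c\,a_l^\dagger u/\Delta_A$. By (\ref{eq:Z}),
\begin{equation}
\sum_l\big\|[\cA u]F_lv\big\|^2=\frac{c^2\omega(Z)}{\Delta_A^2}=\frac{c^2}{\Delta_A}.
\label{eq:rate}
\end{equation}
Together with (\ref{eq:mean}) this proves (ii).

\subsection*{Ingredient (i)}

The definitions of $G_A$, $a_l$ and $\chi$, and the step from (\ref{eq:gram}) to (\ref{eq:rate}), used only that $\cA$ is a unital $*$-algebra. Repeat them with $\cA$ replaced by $\cC=\cA\cap\cB$, and mark the resulting objects by primes.

Since $(\id-\Pi')\kket\id=0$, equation (\ref{eq:Pi}) gives $\Pi\le\Pi'$. With $W=\id\otimes\mu^T$, the operator $W^{1/2}G_AW^{1/2}$ is the projection onto the range of $W^{1/2}\Pi$, and similarly for $G_A'$. Hence $G_A\le G_A'$ and $\Delta_A\le\Delta_A'$.

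Because $\cC\subseteq\cB$, the functional $\chi'$ equals the state $q'$, and $q'$ restricts to $\omega'$ on $\cC$. Let $\pi\in\cC$ be the support of $\omega'$. We claim that $\pi$ is also the support of $q'$. On the one hand $q'(\id-\pi)=0$. On the other hand, if $q'(b^\dagger b)=0$, then the last relation in (\ref{eq:UV}) gives $\Pi'(\pi\otimes b^T)=0$. Taking the adjoint and using (\ref{eq:Pi}) for $\Pi'$ gives $b\pi=0$. This proves the claim.

Let $\psi$ purify the density matrix in $\cB$ that represents $q'$. Then $u=v=\psi$ satisfies the primed version of (\ref{eq:gram}) with $c=1$. By (\ref{eq:rate}), the subspace $\cC\psi$ has probability $1/\Delta_A'\le1/\Delta_A$ under $B$. Finally, $a\psi=b\psi$ implies $a\pi=b\pi$. This operator lies in $\cA\cap\cB$, and $a\psi=a\pi\psi$. The intersection of the output supports is therefore exactly $\cC\psi$, which proves (i).

Exchanging the two channels exchanges the two numbers in (\ref{eq:Delta}), so we obtain the following.

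\medskip\noindent\textbf{Result 3.} \emph{Result 2 holds for any two idempotent channels with a common full-rank invariant state, with $\Delta_A,\Delta_B$ given by (\ref{eq:Delta}) and $\Delta=\max(\Delta_A,\Delta_B)$.}
\medskip

For nested pairs the exponents are those of~\cite{singh}. For example, the identity against the channel that replaces every state by $\mu$ has $\Pi=\id$ and $\xi=\log\Tr\mu^{-1}$.

\section{Implementation Issues}
\label{sec:impl}

Two practical questions are considered. The strategies above feed earlier outputs back into the apparatus, and one may ask whether this can be avoided. One may also ask what changes if the pointer can be read.

\subsection*{The need for feedback}

Let $A$ and $B$ both have $K\ge2$ distinct eigenvalues, and put
\begin{equation}
N=\sum_iP_iQ_i,\qquad\eta=\|\id-N\| .
\end{equation}
Then $\|N\|\le1$, and $\eta\to0$ as $Q_i\to P_i$. Assume $0<\eta<1/\e$.

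Consider a parallel strategy with purified input $\psi$. For strings $\mathbf i,\mathbf j$ of length $m$, let $P_{\mathbf i},Q_{\mathbf j}$ be the corresponding tensor products. For a matrix $\mathsf M$ put $W(\mathsf M)=\sum\mathsf M_{\mathbf{ij}}P_{\mathbf i}Q_{\mathbf j}$. Insert $(\id-T)+T$ between $P_{\mathbf i}$ and $Q_{\mathbf j}$. We have $\sum\|(\id-T)P_{\mathbf i}\psi\|^2\le\alpha$, $\sum\|TQ_{\mathbf j}\psi\|^2\le\beta$ and $\sum\|P_{\mathbf i}\psi\|^2=\sum\|Q_{\mathbf j}\psi\|^2=1$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
|\langle\psi|W(\mathsf M)|\psi\rangle|\le\|\mathsf M\|\,(\sqrt\alpha+\sqrt\beta).
\label{eq:par}
\end{equation}

Let $\mathsf D$ be the $K\times K$ matrix with zeros on the diagonal and ones elsewhere. For a single probe $W(\id)=N$ and $W(\mathsf D)=\id-N$. Take $n=\lceil\e\eta m\rceil\le m$ and
\begin{equation}
\mathsf M=\sum_{S\subseteq\{1,\dots,m\},\ |S|\le n}\mathsf D^{\otimes S}\otimes\id^{\otimes S^c}.
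\end{equation}
Without the restriction $|S|\le n$, the operator $W(\mathsf M)$ would be the identity. Hence
\begin{equation}
\|\id-W(\mathsf M)\|\le\sum_{k>n}\binom mk\eta^k\le\e^{-n-1}(1+\e\eta)^m\le\frac1\e,\qquad
\|\mathsf M\|\le\sum_{k\le n}\binom mkK^k\le\Big(\frac{\e Km}n\Big)^n .
\end{equation}
By (\ref{eq:par}), the average error is at least $\frac14(1-1/\e)^2(\e Km/n)^{-2n}$. The best exponent of parallel strategies, defined with an upper limit in $m$, thus satisfies $\xi_{\rm par}\le2\e\eta\log(K/\eta)$.

For the spins (\ref{eq:spins}) this bound has the correct order. Let $\theta\le\frac12$. Here $N=\frac12(\id+AB)$ and $\eta=\sin(\theta/2)\le\theta/2$, so $\xi_{\rm par}\le\e\theta\log(4/\theta)$.

For the reverse bound, let $\ell$ be the integer nearest to $\pi/\theta$. Prepare blocks of $\ell$ encoded spins in the state $(\ket{0_L}^{\otimes\ell}+\ket{1_L}^{\otimes\ell})/\sqrt2$. After all uses, detect and correct the kicks as in Section~\ref{sec:spin}. Answer $A$ if every block is found in its initial state. This always happens under $A$. Under $B$, a block with $k$ kicks passes with probability $\cos^2k\theta$, whose mean is
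\begin{equation}
\tfrac12\big(1+\cos^\ell\!\theta\,\cos\ell\theta\big)\le\tfrac14\ell\theta^2+\tfrac1{16}\theta^2\le\theta .
\end{equation}
We used $\cos^\ell\theta\ge1-\ell\theta^2/2$, $-\cos\ell\theta\ge1-\theta^2/8$ and $\ell\theta\le\pi+\frac14$. Since $\ell\le4/\theta$, the next statement follows.

\medskip\noindent\textbf{Result 4.} \emph{For two observables with $K$ eigenvalues each and $0<\eta<1/\e$,}
\begin{equation}
\xi_{\rm par}\le2\e\,\eta\log(K/\eta),\qquad\text{while}\qquad\xi\ge\log2 .
\end{equation}
\emph{For the spins (\ref{eq:spins}) with $\theta\le\frac12$, one has $\frac14\theta\log(1/\theta)\le\xi_{\rm par}\le\e\theta\log(4/\theta)$.}
\medskip

An infinitesimal rotation is therefore detected at a rate bounded away from zero only with feedback. This contrasts with the nested case~\cite{singh}. A gap between the two exponents was first proved in~\cite{salek}, for channels of~\cite{harrow} that feedback distinguishes perfectly. Here both exponents are finite, the channels act on one qubit, and the ratio is unbounded.

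\subsection*{A readable pointer}

Let the apparatus also display a label determined by the outcome, for example the eigenvalue rounded to the resolution of the pointer. There are two cases.

Suppose first that the two ends of every edge of the overlap graph carry the same label. The label is then constant on each component. It can be generated from the output by measuring the projections belonging to the components, which is the same operation for $A$ and $B$. The display adds nothing, and Result~2 is unchanged.

Suppose instead that some edge $i\sim j$ joins different labels. Use the probe $\psi$ of (i) on the component of this edge. A vector common to the two output supports splits into one common vector for each label. Its coefficients are constant on the component, as before. They also vanish at every vertex with another label, and such a vertex always exists. The supports therefore intersect only in zero, and every use is a success. After a fixed number of uses $c\le\|P_iQ_j\|$. With an ancilla, the pair can then be exchanged for one with $u$ in the range of $P_i$ and $v$ in the range of $Q_j$. The next display identifies the observable with certainty. This case is an instance of the criterion of~\cite{duan}.

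\section{Conclusion}

Three questions remain open.

$\bullet$ What is the optimal exponent when the apparatus or the pointer has random errors? All results above assume an exact implementation. A deviation $\epsilon$ per use in diamond norm changes each error probability by at most $m\epsilon$, which does not control the limit of large $m$.

$\bullet$ What replaces (\ref{eq:Delta}) for idempotent channels without a common invariant state?

$\bullet$ What is the exact value of $\xi_{\rm par}$? For spin-$\frac12$ only its order has been found.

For exactly implemented L\"uders measurements the optimal exponent is now known for every pair of observables. It depends only on which eigenspaces overlap, and for similar observables with equal degeneracies it can be attained only with feedback.

\end{document}
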